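\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{MicroRNA--target networks:\\
global convergence on stars;\\
stable oscillations on every other connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard model of competing endogenous RNAs attaches a mass-action system
to a bipartite graph of microRNAs and targets. Every RNA is transcribed and
degraded, every edge carries one complex, and the microRNA may survive the decay
of that complex. The system has a unique steady state, which is generally taken
to be stable. We determine the graphs for which this is true. The steady state
is globally asymptotically stable for all rate constants if and only if every
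connected component is a star. In particular, one microRNA shared by any number
of targets always converges, and so does one target shared by any number of
microRNAs. On every other graph there is an open set of rate constants for which
the steady state is unstable and an exponentially stable limit cycle exists. Two
microRNAs and two targets suffice, with no transcriptional feedback and no
multisite complexes. The convergence proof uses two dissipation inequalities for
a single binding partner, both valid for all rate constants. The results extend
to a conserved enzyme with arbitrarily many substrates, and to networks in which
some targets degrade their microRNA.
\end{abstract}

\section{Introduction}\label{sec:intro}

A microRNA (miRNA) typically binds many transcripts, and a transcript is
typically bound by several miRNAs. Transcripts that draw on the same miRNA
therefore influence one another, which is the basis of the competing endogenous
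RNA (ceRNA) hypothesis~\cite{Salmena}. Its quantitative theory describes this
influence through the response of a steady state to changes in the
parameters~\cite{Ala,Bosia,FMD,Review,Miotto}. Such a description presupposes
that the steady state is reached. We ask for which interaction graphs this is
guaranteed, whatever the rate constants.

The model is that of Figliuzzi, Marinari, and De~Martino~\cite{FMD}; see
also~\cite[Section~2.1]{Review}. Let $G$ be a finite bipartite graph whose two
vertex classes are the miRNAs and the targets. Each vertex $i$ is a species
$X_i$, with reactions
\begin{equation}\label{eq:turnover}
 0\xrightarrow{\beta_i}X_i\xrightarrow{d_i}0 .
\end{equation}
An edge between a miRNA $i$ and a target $j$ contributes a complex $C_{ij}$ and
the reactions
\begin{equation}\label{eq:edge}
 X_i+X_j\xrightarrow{a_{ij}}C_{ij},\qquad
 C_{ij}\xrightarrow{b_{ij}}X_i+X_j,\qquad
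 C_{ij}\xrightarrow{\sigma_{ij}}0,\qquad
 C_{ij}\xrightarrow{\kappa_{ij}}X_i .
\end{equation}
The last reaction destroys the target and \emph{recycles} the miRNA. We call the
resulting mass-action system the \emph{network of $G$}. For positive rate
constants it has exactly one steady state (Proposition~\ref{prop:basic}).

A \emph{star} is a connected graph in which one vertex, the \emph{center}, lies
on every edge. A single vertex counts as a star. Our main result is the
following.

\begin{theorem}[Main theorem]\label{thm:main}
For a finite bipartite graph $G$, the following are equivalent:
\begin{enumerate}
\item every connected component of $G$ is a star;
\item for all positive rate constants, the steady state is globally
 asymptotically stable in the nonnegative orthant;
\item for all positive rate constants, the steady state is Lyapunov stable;
\item no choice of positive rate constants admits a nonconstant periodic
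 solution in the nonnegative orthant.
\end{enumerate}
\end{theorem}

Statement~2 implies statements~3 and~4, and different components do not
interact. Theorem~\ref{thm:main} therefore follows from the next two results.

\begin{theorem}[Global convergence on stars]\label{thm:star}
Let $G$ be a star with any number of leaves, centered at either a miRNA or a
target. For all positive rate constants, every eigenvalue at the steady state
has negative real part, and every nonnegative solution converges to the steady
state.
\end{theorem}

\begin{theorem}[Oscillation on all other graphs]\label{thm:osc}
Suppose that some component of $G$ is not a star. Then there is a nonempty open
set of positive rate constants for which the steady state is unstable and the
network has an exponentially stable limit cycle. The smallest such graph is the
path
\begin{equation}\label{eq:path}
 \text{target}\;-\;\text{miRNA}\;-\;\text{target}\;-\;\text{miRNA}.
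\end{equation}
\end{theorem}

The results come from asking how each partner responds to the species it
shares with the others. On a star, the leaves interact only through the free
concentration $x$ of the center. The net rate at which a leaf consumes the
center is dissipative when paired with $\frac{d}{dt}(-1/x)$ if the center is a
miRNA (Lemma~\ref{lem:popov}), and when paired with $1-x^*/x$ if the center is a
target (Lemma~\ref{lem:volterra}). In each case the multiplier is the same for
all leaves, so the inequalities can be added. On the path~\eqref{eq:path} the
two kinds of sharing meet. The shared target and the outer miRNA act on the
shared miRNA as a restoring force, and sequestration by the outer target feeds
energy into the resulting oscillation.

\subsection{Related work}\label{sec:related}

\paragraph{Steady states (Proposition~\ref{prop:basic}).}
The steady-state equations are analyzed in~\cite{FMD} for one miRNA with many
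targets, for one target with many miRNAs, and for general graphs. Miotto,
Marinari, and De~Martino~\cite{Miotto} apply the model to a measured
interactome. Uniqueness is stated in~\cite[Section~2.2]{Review}, and we do not
claim it as new. The short proof included here is the usual comparison in
Thompson's logarithmic metric; see Sontag~\cite{Sontag} for a recent use of that
metric on a different class of networks.

\paragraph{Convergence (Theorem~\ref{thm:star}).}
Flondor, Olteanu, and \c Stefan~\cite{FOS} proved global stability for a
three-variable model with one miRNA and one target. Figliuzzi, De~Martino, and
Marinari~\cite{FDM} studied the linearized response of one miRNA with many
targets. We know of no earlier global result for arbitrarily many competitors
with explicit complexes, recycling, and unrestricted rate constants. Our proof
belongs to the theory of dissipative systems~\cite{Willems}. Pairing an output
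with the derivative of a function of the input goes back to Popov~\cite{Popov}
and underlies Angeli's counterclockwise systems~\cite{Angeli}, while $1-x^*/x$
is the derivative of Volterra's classical Lyapunov function. The work lies in
proving the corresponding inequalities for a nonlinear binding partner.

\paragraph{Oscillations (Theorem~\ref{thm:osc}).}
The review~\cite[Section~2.2]{Review} describes the steady state
of~\eqref{eq:turnover}--\eqref{eq:edge} as asymptotically stable for arbitrary
numbers of miRNAs and targets. Theorem~\ref{thm:osc} shows that this fails in
that generality. Earlier miRNA switches and oscillators use ingredients that the
model lacks. Li et al.~\cite{Li} and Nordick, Yu, Liao, and Hong~\cite{Nordick}
obtain bistability and oscillations from transcripts that bind several miRNA
molecules at once. Dhawan et al.~\cite{Dhawan} combine a miRNA sponge with a
transcription-factor feedback loop.

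\subsection{Organization}

Section~\ref{sec:model} writes the equations in terms of loss rates, and
Section~\ref{sec:basic} establishes existence, uniqueness, and permanence.
Sections~\ref{sec:star} and~\ref{sec:osc} prove Theorems~\ref{thm:star}
and~\ref{thm:osc}. Section~\ref{sec:ext} treats networks without recycling, a
conserved enzyme, and miRNA degradation by targets. Section~\ref{sec:disc} lists
open questions, and Appendix~\ref{app} contains one series expansion.

\section{Networks and loss rates}\label{sec:model}

\subsection{Mass-action kinetics}

Write $x_i$ and $c_{ij}=c_{ji}$ for the concentrations, and $j\sim i$ for
adjacency. For an edge between a miRNA $i$ and a target $j$, put
$a_{ji}=a_{ij}$ and
\begin{equation}\label{eq:loss}
 \mu_{ij}=\mu_{ji}=b_{ij}+\sigma_{ij}+\kappa_{ij},\qquad
 s_{ij}=\sigma_{ij},\qquad s_{ji}=\sigma_{ij}+\kappa_{ij}.
\end{equation}
Thus the \emph{loss rate} $s_{ij}$ is the rate at which the partner $i$ is
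destroyed while bound to $j$. For every vertex and every edge,
\begin{equation}\label{eq:ode}
 \dot x_i=\beta_i-d_ix_i-\sum_{j\sim i}\bigl(\dot c_{ij}+s_{ij}c_{ij}\bigr),
 \qquad
 \dot c_{ij}=a_{ij}x_ix_j-\mu_{ij}c_{ij}.
\end{equation}

\subsection{Stars}

On a star, let $x$ be the free concentration of the center. Let $y_j$ and $c_j$
be the free and bound concentrations of leaf $j$. Let $h_j$ and $s_j$ be the
loss rates of the center and of the leaf in their common complex. The center
satisfies
\begin{equation}\label{eq:center}
 \dot x=\beta_0-d_0x-\sum_j(\dot c_j+h_jc_j).
\end{equation}
Each leaf satisfies, with its index suppressed,
\begin{equation}\label{eq:leaf}
 \dot c=axy-\mu c,\qquad \dot y=\beta-dy-\dot c-sc .
\end{equation}
By~\eqref{eq:loss}, one of the following holds for all leaves simultaneously:
\begin{equation}\label{eq:types}
 \text{(M)}\quad 0\le h\le s\le\mu,
 \qquad\qquad
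 \text{(T)}\quad 0\le s\le h\le\mu .
\end{equation}
Case (M) is a shared miRNA and case (T) is a shared target. In
Section~\ref{sec:star} we use only~\eqref{eq:types} and the positivity of
$a,\beta,d,s,\beta_0,d_0$.

\section{Existence, uniqueness, and permanence}\label{sec:basic}

\begin{proposition}\label{prop:basic}
Consider~\eqref{eq:ode} on any finite simple graph, with $\beta_i,d_i,a_{ij}>0$
and $0<s_{ij}\le\mu_{ij}$.
\begin{enumerate}
\item Every nonnegative solution exists for all $t\ge0$ and eventually stays in
 a compact subset of the open orthant.
\item There is exactly one nonnegative steady state $u^*$. It is positive, and
 the Jacobian at $u^*$ is nonsingular.
\end{enumerate}
\end{proposition}

\begin{proof}
The orthant is forward invariant. The total
$N=\sum_ix_i+2\sum_{\rm edges}c_{ij}$ satisfies
\[
 \dot N=\sum_i\beta_i-\sum_id_ix_i-\sum_{\rm edges}(s_{ij}+s_{ji})c_{ij},
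\]
so it is eventually at most some constant $K$. Then
$\dot x_i\ge\beta_i-(d_i+K\sum_ja_{ij})x_i$, which bounds $x_i$ from below. The
equation for $c_{ij}$ then bounds $c_{ij}$ from below. This proves part~1.

At a steady state, $c_{ij}=a_{ij}x_ix_j/\mu_{ij}$ and
\begin{equation}\label{eq:fixed}
 x_i=\frac{\beta_i}{d_i+\sum_{j\sim i}A_{ij}x_j},\qquad
 A_{ij}=\frac{a_{ij}s_{ij}}{\mu_{ij}} .
\end{equation}
The right side maps $\prod_i[0,\beta_i/d_i]$ continuously into itself. Brouwer's
theorem gives a solution, and every nonnegative solution is positive. Suppose
$x$ and $x'$ are solutions with $\vartheta=\max_i|\log(x_i/x_i')|>0$. Since
$d_i>0$, the ratio of the two denominators in~\eqref{eq:fixed} lies strictly
between $\exp(-\vartheta)$ and $\exp(\vartheta)$ for each $i$. This contradicts
the definition of $\vartheta$.

Finally, let $x_i^*\xi_i$ be the $x_i$-component of a kernel vector of the
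Jacobian. Eliminating the complexes gives
\[
 \Bigl(d_i+\sum_{j\sim i}A_{ij}x_j^*\Bigr)\xi_i+\sum_{j\sim i}A_{ij}x_j^*\xi_j=0 .
\]
This system is strictly diagonally dominant. Hence $\xi=0$, and the components
at the complexes vanish as well.
\end{proof}

\section{Global convergence on stars}\label{sec:star}

\subsection{Linear stability}

\begin{lemma}\label{lem:linear}
In cases {\rm(M)} and {\rm(T)}, all eigenvalues at $u^*$ have negative real part.
\end{lemma}

\begin{proof}
Zero is not an eigenvalue, by Proposition~\ref{prop:basic}. Suppose that
$z=\mathrm i\omega$, $\omega>0$, is an eigenvalue, and mark the components of an
eigenvector by hats. From~\eqref{eq:leaf},
\[
 (z+d)\hat y=-(z+s)\hat c,\qquad Z\,(z+h)\hat c=ay^*\hat x,\qquad
 Z=\frac{z+\mu}{z+h}+ax^*\,\frac{z+s}{z+h}\cdot\frac1{z+d}.
\]
The argument of $1/(z+d)$ lies in $(-\pi/2,0)$. In case (M), the other two
quotients have arguments in $(-\pi/2,0]$, so $\operatorname{Im}Z<0$. In case
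(T), $(z+\mu)/(z+h)$ has positive real part and $(z+s)/(z+h)$ has argument in
$[0,\pi/2)$, so $\operatorname{Re}Z>0$. In particular $Z\ne0$, so a nonzero
eigenvector has $\hat x\ne0$. Then~\eqref{eq:center} gives
\[
 z+d_0+\sum_j a_jy_j^*/Z_j=0 .
\]
This is impossible: the left side has positive imaginary part in case (M) and
positive real part in case (T).

Now multiply all $a_j$ by $\tau\in[0,1]$. The solution of~\eqref{eq:fixed} is
unique and stays in a compact box, so it is continuous in $\tau$. At $\tau=0$
the Jacobian is triangular with negative diagonal. No eigenvalue meets the
imaginary axis for $\tau>0$, which proves the lemma.
\end{proof}

\subsection{Complete solutions}

\begin{definition}
A solution is \emph{complete} if it is defined for all $t\in\mathbb R$ and stays
in a compact subset of the open orthant. For functions $f,g$ on $\mathbb R$,
write $f\lesssim g$ if $f\le g+\dot V$ for some bounded $C^1$ function $V$.
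Write $f\simeq g$ if $f=g+\dot V$ for such a function.
\end{definition}

By Proposition~\ref{prop:basic}, every $\omega$-limit set consists of complete
solutions. Along a complete solution all time derivatives are bounded. If
$0\le f\lesssim0$, then $f$ is integrable over $\mathbb R$.

For a bounded continuous $f$ and $\alpha>0$, put
\[
 [f]_\alpha(t)=\alpha\int_0^\infty \exp(-\alpha t')f(t-t')\,dt' .
\]
This is the only bounded solution of $\dot g=\alpha(f-g)$ on $\mathbb R$, and it
is at least $\inf f$.

\subsection{A shared miRNA}

\begin{lemma}[First dissipation inequality]\label{lem:popov}
In case {\rm(M)}, along every complete solution, each leaf satisfies
\[
 (\dot c+hc)\,\frac{d}{dt}\frac1x\;\lesssim\;0 .
\]
\end{lemma}

\begin{proof}
Put
\[
 R=\frac{axy}{\mu c},\qquad \nu=R-1=\frac{\dot c}{\mu c},\qquad L=\log R,\qquad
 P=(\dot c+hc)\frac{d}{dt}\frac1{ax}.
\]
We must show that $P\lesssim0$. The inequalities $\nu/R\le L\le\nu$ give
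\begin{equation}\label{eq:elem}
 0\le\nu-L\le\nu^2/R,\qquad \nu-L\le\nu L .
\end{equation}

\smallskip\noindent\emph{Step 1: integration by parts.}
We have $1/(ax)=y/(\mu cR)$ and $\ddot c=\mu^2c\nu^2+\mu c\dot R$. Therefore
\begin{align*}
 \dot c\,\frac{d}{dt}\frac1{ax}&\simeq-\frac{y\ddot c}{\mu cR}
   =-\frac{\mu y\nu^2}{R}-y\dot L\simeq\dot yL-\frac{\mu y\nu^2}{R},\\
 c\,\frac{d}{dt}\frac1{ax}&\simeq-\frac{y\nu}{R}=-y\nu+\frac{y\nu^2}{R}.
\end{align*}
Hence
\begin{equation}\label{eq:P1}
 P\simeq\dot yL-hy\nu-(\mu-h)\,y\nu^2/R .
\end{equation}

\smallskip\noindent\emph{Step 2: positive averages.}
Set $\bar c=[c]_d$, $e=c-\bar c$, and $\delta=d-s$. Then
$\dot{\bar c}=de$ and $\dot e=\dot c-de$. The bounded function
$(\beta-sc-\delta e)/d$ solves the linear equation for $y$ in~\eqref{eq:leaf}.
Consequently
\begin{equation}\label{eq:y}
 y=\frac{\beta-sc-\delta e}{d},\qquad \dot y=\delta e-\dot c .
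\end{equation}
It follows that $\frac{d}{dt}(y+e)=-se=s\bigl(y-(y+e)\bigr)$. With
$\lambda=(d-\mu)/\mu$, we also have
$c+\lambda e=\bar c+\dot{\bar c}/\mu=[c+\dot c/\mu]_d$. Thus
\begin{equation}\label{eq:pos}
 c-e=[c]_d,\qquad y+e=[y]_s,\qquad q:=c+\lambda e=[cR]_d ,
\end{equation}
and all three functions are bounded below by a positive constant. Moreover,
\begin{equation}\label{eq:enu}
 \mu e\nu=\dot c-\frac{\bar c\,\dot c}{c}\simeq\dot{\bar c}\log c
 \simeq\dot{\bar c}\log\frac c{\bar c}
 =d(c-\bar c)\log\frac c{\bar c}\ge0 ,
\end{equation}
so $e\nu\gtrsim0$. Since $(\beta-sc)\dot c/c\simeq0$, substituting~\eqref{eq:y}
into~\eqref{eq:P1} gives
\begin{equation}\label{eq:P2}
 P\simeq\delta eL-\mu c\nu L+\frac{h\delta}{d}\,e\nu-(\mu-h)\frac{y\nu^2}{R}.
\end{equation}

\smallskip\noindent\emph{Step 3: the case $\delta\le0$.}
Write $\delta eL=\delta e\nu+|\delta|e(\nu-L)$. Both multiples of $e\nu$ now
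have nonpositive coefficients, so~\eqref{eq:enu} disposes of them. Since $e<c$
and $|\delta|\le s\le\mu$, \eqref{eq:elem} yields
\[
 P\lesssim|\delta|e(\nu-L)-\mu c\nu L\le\mu c(\nu-L-\nu L)\le0 .
\]

\smallskip\noindent\emph{Step 4: the case $\delta>0$.}
By~\eqref{eq:enu}, the right side of~\eqref{eq:P2} increases with $h$ in the
sense of $\lesssim$. We may therefore take $h=s$. For $0\le\tau\le1$ put
\[
 c_\tau=c+\tau\lambda e=(1-\tau)c+\tau q>0,\qquad R_\tau=1+\tau\nu>0 ,
\]
and define the bounded function
\[
 S=e^2\int_0^1\frac{1-\tau}{c_\tau}\,d\tau .
\]
We claim that
\begin{equation}\label{eq:Sdot}
 \dot S=\mu e\nu-d\,e^2\int_0^1\frac{R_\tau}{c_\tau}\,d\tau .
\end{equation}
If $\lambda=0$, then $S=e^2/(2c)$, and~\eqref{eq:Sdot} follows from
$\dot e=\mu c\nu-de$ and $d=\mu$. If $\lambda\ne0$, Taylor's formula gives
$\lambda^2S=q\log(q/c)-q+c$. Using $\dot q=d(c\nu-\lambda e)$ and
$\log(q/c)=\lambda e\int_0^1d\tau/c_\tau$, we obtain
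\[
 \lambda\dot S=e\Bigl(d(c\nu-\lambda e)\int_0^1\frac{d\tau}{c_\tau}-\mu\nu\Bigr).
\]
Substituting $c/c_\tau=1-\tau\lambda e/c_\tau$ and $d-\mu=\lambda\mu$
proves~\eqref{eq:Sdot}.

Expanding $(\delta eR_\tau-\mu\nu c_\tau)^2\ge0$ shows that
\[
 \delta^2e^2\frac{R_\tau}{c_\tau}\ge2\delta\mu e\nu-\mu^2\nu^2\frac{c_\tau}{R_\tau}.
\]
Direct integration gives
$\nu^2\int_0^1(c_\tau/R_\tau)\,d\tau=c\nu L+\lambda e(\nu-L)$.
Together with~\eqref{eq:Sdot}, these imply
\[
 0\simeq\frac{\delta^2}{d\mu}\dot S
 \le\Bigl(\frac{\delta^2}{d}-2\delta\Bigr)e\nu+\mu c\nu L+(d-\mu)e(\nu-L).
\]
Add this to~\eqref{eq:P2} with $h=s$. The terms $\mu c\nu L$ cancel, and the
coefficient of $e\nu$ becomes $(s\delta+\delta^2)/d-2\delta=-\delta$. Since
$d-\mu-\delta=-(\mu-s)$,
\[
 P\lesssim-(\mu-s)\Bigl(e(\nu-L)+\frac{y\nu^2}{R}\Bigr)
 \le-(\mu-s)(y+e)(\nu-L)\le0 ,
\]
by~\eqref{eq:elem} and~\eqref{eq:pos}.
\end{proof}

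\subsection{A shared target}

A star superscript denotes a steady-state value, and a tilde denotes the
deviation from it; for example, $\tilde c=c-c^*$.

\begin{lemma}[Second dissipation inequality]\label{lem:volterra}
In case {\rm(T)}, along every complete solution, each leaf satisfies
\[
 \Bigl(1-\frac{x^*}{x}\Bigr)(\dot c+h\tilde c)\;\gtrsim\;0 .
\]
\end{lemma}

\begin{proof}
The expression is affine in $h$, so it suffices to treat $h=\mu$ and $h=s$. Put
$\varphi=axy$. Then $\varphi^*=\mu c^*$ and
\begin{equation}\label{eq:dev}
 \frac{x^*}{x}=\frac{y}{y^*}\,\frac{\varphi^*}{\varphi},\qquad
 \dot y+d\tilde y=-(\dot c+s\tilde c).
\end{equation}

\smallskip\noindent\emph{Case 1: $h=\mu$.}
Here $\dot c+\mu\tilde c=\tilde\varphi$, and
\[
 \Bigl(1-\frac{x^*}{x}\Bigr)\tilde\varphi
 =-\frac{\tilde y\tilde\varphi}{y^*}+\frac{y\tilde\varphi^2}{y^*\varphi}
 \ge-\frac{\tilde y\tilde\varphi}{y^*}.
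\]
By~\eqref{eq:dev},
$-\tilde y\tilde\varphi=\tilde y(\dot y+d\tilde y)-(\mu-s)\tilde y\tilde c$.
The first term is $\gtrsim0$. So is the second, because
\[
 -(d+s)\tilde y\tilde c
 =d\tilde y^2+s\tilde c^2+\frac12\frac{d}{dt}(\tilde y+\tilde c)^2 .
\]

\smallskip\noindent\emph{Case 2: $h=s<\mu$.}
Put $r=\mu-s$ and $m=c+sc^*/r$, so that $m>0$ and $rm^*=\varphi^*$. Put also
\[
 v=\dot c+s\tilde c=\varphi-rm,\qquad \gamma=m^*/y^*,\qquad \psi=1-\gamma y/m .
\]
By~\eqref{eq:dev},
\[
 \Bigl(1-\frac{x^*}{x}\Bigr)v=\psi v+\frac{\gamma yv^2}{m\varphi}\ge\psi v,
 \qquad \dot m=v-s\tilde m,\qquad \dot y=-v-d\tilde y .
\]
It remains to prove $\psi v\gtrsim0$. Let $T=y+m$, and define
\[
 T_0=\begin{cases}m^*,&s\ge d,\\ y^*,&s<d.\end{cases}
\]
The equation $\dot T=-d\tilde y-s\tilde m$ can be written in the two forms
\[
 \dot T=-s(T-m^*)+(s-d)y+dy^*=-d(T-y^*)+(d-s)m+sm^* .
\]
Use the first form if $s\ge d$ and the second if $s<d$. In either case the
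forcing term is bounded below by a positive constant, and hence so is $T-T_0$.
The solution therefore stays in a compact subset of the convex set
$\Omega=\{y>0,\ m>0,\ y+m>T_0\}$. On $\Omega$ define
\[
 Q(y,m)=(1+\gamma)m-\gamma T\log m+\Phi(T),\qquad
 \Phi'(T)=\begin{cases}
 \gamma\log m^*+\gamma(T-T^*)/m^*,&s\ge d,\\
 \gamma\log(T-y^*),&s<d.\end{cases}
\]
Then $Q_y=\Phi'(T)-\gamma\log m$ and $Q_m-Q_y=\psi$. Hence
\begin{equation}\label{eq:Qdot}
 \dot Q=\psi v-sQ_m\tilde m-dQ_y\tilde y .
\end{equation}
In the coordinates $(m,T)$ the Hessian of $Q$ is
\[
 \begin{pmatrix}\gamma T/m^2&-\gamma/m\\-\gamma/m&\Phi''(T)\end{pmatrix}.
\]
It is positive semidefinite because $\Phi''\ge\gamma/T$ on $\Omega$, so $Q$ is
convex. Its gradient vanishes at $(y^*,m^*)$, and therefore
$Q_m\tilde m+Q_y\tilde y\ge0$.

If $s\ge d$, then $Q_m(y,m^*)=0$ for all $y>0$, and convexity gives
$Q_m\tilde m\ge0$. If $s<d$, then $Q_y(y^*,m)=0$ for all $m>0$, and convexity
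gives $Q_y\tilde y\ge0$. In both cases $sQ_m\tilde m+dQ_y\tilde y$ is a
nonnegative combination of nonnegative terms. By~\eqref{eq:Qdot},
$\psi v\ge\dot Q$.
\end{proof}

\subsection{Summation over the leaves}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Lemma~\ref{lem:linear} gives the statement about eigenvalues. Let $\Lambda$ be
the $\omega$-limit set of a nonnegative solution, and take a complete solution
in $\Lambda$. In case (M), multiply~\eqref{eq:center} by $\dot x/x^2$ and apply
Lemma~\ref{lem:popov}:
\begin{equation}\label{eq:sum}
 \frac{\dot x^2}{x^2}=(\beta_0-d_0x)\frac{\dot x}{x^2}
 +\sum_j(\dot c_j+h_jc_j)\frac{d}{dt}\frac1x\;\lesssim\;0 .
\end{equation}
In case (T), subtract the steady-state equation from~\eqref{eq:center}, multiply
by $1-x^*/x$, and apply Lemma~\ref{lem:volterra}:
\[
 d_0\frac{\tilde x^2}{x}=-\frac{d}{dt}(x-x^*\log x)
 -\sum_j\Bigl(1-\frac{x^*}{x}\Bigr)(\dot c_j+h_j\tilde c_j)\;\lesssim\;0 .
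\]
In each case the left side is integrable and uniformly continuous, so it tends
to zero as $t\to\infty$. The $\omega$-limit set of the chosen solution, which
lies in $\Lambda$, thus contains a complete solution on which $x$ is constant.

For constant $x$, \eqref{eq:leaf} is an affine system whose matrix has negative
trace and determinant $d\mu+axs>0$. Its only bounded solution on $\mathbb R$ is
constant. Hence $\Lambda$ contains a steady state, which must be $u^*$. Since
$u^*$ is locally asymptotically stable, the original solution converges to it.
\end{proof}

\section{Instability and limit cycles on a path}\label{sec:osc}

We first find a limit cycle in a three-dimensional system. We then show that
this system is a singular limit of the network of~\eqref{eq:path}.

\subsection{A weakly perturbed oscillator}

For $D,\varepsilon>0$, consider
\begin{equation}\label{eq:red}
 \dot H=n+\varepsilon D(1-x),\qquad \dot n=g(x),\qquad \dot Y=3-(2+x)Y,\qquad
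 x=\frac{H}{1+\varepsilon Y}.
\end{equation}
In this section $g(x)=1-x$. Section~\ref{sec:orient} will use $g(x)=1/x-1$, so
the next lemma covers both.

At $\varepsilon=0$ the $(H,n)$-system conserves
$\mathcal E=n^2/2-\int_1^Hg$. Parametrize its closed orbits in $\{H>0\}$ by
$\rho=\max H-1$, which increases with $\mathcal E$. Along each of them, the
equation for $Y$ has a unique periodic solution $Y_\rho$, and
$0<Y_\rho\le3/2$. Define
\[
 A(\rho)=-\oint nHg'(H)Y_\rho\,dt,\qquad B(\rho)=\oint(1-H)g(H)\,dt>0 .
\]

\begin{lemma}[Averaging]\label{lem:avg}
Suppose that $0<A/B<1/10$ and $(A/B)'<0$ at some $\rho_0$, and set
$D=A(\rho_0)/B(\rho_0)$. For all small $\varepsilon>0$, system~\eqref{eq:red}
has an exponentially stable periodic orbit in $\{H>0,\ Y>0\}$, and its
equilibrium $(H,n,Y)=(1+\varepsilon,0,1)$ is hyperbolic and unstable.
\end{lemma}

\begin{proof}
Since $x=H-\varepsilon HY+O(\varepsilon^2)$,
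\[
 \dot{\mathcal E}=\varepsilon\bigl(-nHg'(H)Y-D(1-H)g(H)\bigr)+O(\varepsilon^2).
\]
Near the orbit $\rho_0$, the return map on $\{n=0,\ H>1\}$ therefore has the form
\[
 (\mathcal E,Y)\mapsto
 \bigl(\mathcal E+\varepsilon F(\mathcal E,Y,\varepsilon),\ \Pi(\mathcal E,Y,\varepsilon)\bigr)
\]
with $F$ and $\Pi$ smooth. The map $\Pi(\mathcal E,\cdot\,,0)$ is affine with
slope $p\in(0,1)$, and its fixed point is the initial value of $Y_\rho$. At that
point, $F(\mathcal E,Y,0)$ equals $\bar F=A-DB$. By hypothesis $\bar F$ vanishes
at $\rho_0$, with $\bar F'=d\bar F/d\mathcal E<0$.

The Jacobian determinant of $(F,\Pi-Y)$ there is $(p-1)\bar F'\ne0$. The
implicit function theorem gives a fixed point for small $\varepsilon$. Its
multipliers are $p+O(\varepsilon)$ and
$1+\varepsilon\bar F'+O(\varepsilon^2)$, and both lie in $(0,1)$.

Because $g'(1)=-1$, the eigenvalues at the equilibrium are the roots of
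\[
 (1+\varepsilon)z^3+(3+2\varepsilon+\varepsilon D)z^2+(1+3\varepsilon D)z+3 .
\]
The second Hurwitz determinant is
$\varepsilon(10D-1)+3\varepsilon^2D(2+D)$, which is negative for small
$\varepsilon$. Hence two roots have positive real part and the third is
negative.
\end{proof}

For $g(x)=1-x$, Appendix~\ref{app} shows that $A/B$ is analytic near $\rho=0$,
with
\begin{equation}\label{eq:ratio}
 \frac{A(\rho)}{B(\rho)}=\frac1{10}-\frac{3\rho^2}{520}+O(\rho^3).
\end{equation}
Lemma~\ref{lem:avg} thus applies at every small $\rho_0>0$. Fix $D$ and
$\varepsilon$ for which its conclusions hold.

\subsection{Realization on the path}

We use the following consequence of Fenichel's theory~\cite{Fenichel}. Let
\[
 \dot p=f_1(p,w,\eta),\qquad \eta^3\dot w=f_2(p,w,\eta)
\]
with $f_1,f_2$ smooth. Suppose that $f_2(p,w_0(p),0)=0$ for a smooth function
$w_0$, and that all eigenvalues of $D_wf_2(p,w_0(p),0)$ have negative real part.
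Then a hyperbolic equilibrium or periodic orbit of $\dot p=f_1(p,w_0(p),0)$
continues, for small $\eta>0$, to a hyperbolic one of the full system. The
continuation lies near the graph of $w_0$ and has the same number of unstable
directions.

\begin{proposition}\label{prop:path}
For suitable nonnegative rate constants, the network of~\eqref{eq:path} has an
exponentially stable periodic orbit and a hyperbolic unstable steady state, both
in the open orthant.
\end{proposition}

\begin{proof}
Number the vertices $1,2,3,4$ in order, so that $2$ and $4$ are the miRNAs. Take
\begin{equation}\label{eq:rates}
\begin{array}{c|cccc}
 \text{vertex}&1&2&3&4\\\hline
 \beta&3\varepsilon\eta^{-3}&\eta^{-1}+\varepsilon D&2\eta^{-1}&\eta\\
 d&2&\varepsilon D&0&\eta^{-1}
\end{array}
\qquad
\begin{array}{c|cccc}
 \text{edge}&a&b&\sigma&\kappa\\\hline
 12&1&0&0&\eta^{-3}\\
 23&\eta^{-3}&0&1&0\\
 34&\eta^{-5}&0&0&\eta^{-1}
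\end{array}
\end{equation}
The complex $c_{23}$ satisfies a stable linear equation driven by the other
variables and does not act on them, so we may omit it. Substitute
\[
 x_1=\varepsilon\eta^{-3}Y,\quad x_2=x,\quad x_3=\eta^2U,\quad x_4=\eta^2W,\quad
 c_{12}=c,\quad c_{34}=1+\eta m .
\]
The equations become
\begin{equation}\label{eq:full}
\begin{aligned}
 \dot Y&=3-(2+x)Y,&
 \eta^3\dot c&=\varepsilon xY-c,\\
 \dot x&=\varepsilon D(1-x)-\dot c+(1-xU)/\eta,\qquad&
 \eta^3\dot U&=2-(x+W)U,\\
 \eta\dot m&=(WU-1)/\eta-m,&
 \eta^3\dot W&=1-WU+\eta m+\eta^2(1-W).
\end{aligned}
\end{equation}
Replace $x$ and $m$ by
\[
 H=x+c-\eta^2U-\eta m,\qquad n=m+\eta W .
\]
The singular terms cancel, leaving
\[
 \dot H=m+\varepsilon D(1-x),\qquad \dot n=1-W .
\]
Here $m=n-\eta W$ and $x=H-c+\eta^2U+\eta m$ are polynomials in the new
variables and $\eta$. The system now has the required form, with $p=(H,n,Y)$
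and $w=(c,U,W)$.

At $\eta=0$, and for $H,Y>0$, the fast equations are solved by
\[
 x=\frac{H}{1+\varepsilon Y},\qquad c=\varepsilon xY,\qquad U=\frac1x,\qquad W=x .
\]
The fast Jacobian is block triangular, with diagonal blocks
\[
 -(1+\varepsilon Y)\qquad\text{and}\qquad
 \begin{pmatrix}-2x&-1/x\\-x&-1/x\end{pmatrix}.
\]
The second block has negative trace and determinant $1$, so all fast eigenvalues
have negative real part. The reduced system is~\eqref{eq:red} with $g(x)=1-x$.
Its periodic orbit and its unstable equilibrium persist for small $\eta>0$. On
both, $x,Y,c,U,W$ and $1+\eta m$ are positive, and then so is $c_{23}$.
\end{proof}

\subsection{Positive rate constants and larger graphs}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
A connected bipartite graph that is not a star contains a path with three edges.
Its vertices alternate between the two classes, so it is a copy
of~\eqref{eq:path}. Give it the rate constants of Proposition~\ref{prop:path}.
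Give every other vertex $\beta=d=1$, and every other edge $a=b=0$ and
$\sigma=\kappa=1$.

The additional complexes decay autonomously, and the additional free species
satisfy stable linear equations driven by them. Extend the periodic orbit and
the steady state by setting these complexes to $0$ and these free species to
$1$. The variational equations are block triangular. Hence the orbit is still
exponentially stable, and the steady state is still hyperbolic and unstable.

Both persist for all nearby rate constants, and in particular for an open set of
positive ones. On the perturbed solutions every $x_i$ is positive, and so
$c_{ij}=[a_{ij}x_ix_j/\mu_{ij}]_{\mu_{ij}}$ is positive as well. By
Proposition~\ref{prop:basic}, the perturbed steady state is $u^*$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Networks without recycling}

The oscillations require recycling. This follows from the entropy function of
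Horn and Jackson~\cite{HJ}.

\begin{proposition}
If $\kappa_{ij}=0$ on every edge and all other rate constants are positive, then
$u^*$ is globally asymptotically stable on every graph.
\end{proposition}

\begin{proof}
Let $V=\sum_k\bigl(u_k\log(u_k/u_k^*)-u_k+u_k^*\bigr)$, summed over all species.
Put $\xi_i=x_i/x_i^*$, and on each edge put $\Xi=\xi_i\xi_j$ and $C=c/c^*$. Both
loss rates on an edge equal $\sigma$, so~\eqref{eq:ode} gives
\begin{multline*}
 \dot V=\sum_id_ix_i^*(1-\xi_i)\log\xi_i\\
 +\sum_{\rm edges}c^*\Bigl(b(\Xi-C)\log\frac C\Xi
 +\sigma\Bigl(\Xi\log\frac C\Xi+C\log\frac1C+\log\Xi\Bigr)\Bigr).
\end{multline*}
By $\log z\le z-1$, the factor multiplying $\sigma$ is at most
$(C-\Xi)+(1-C)+(\Xi-1)=0$. Thus $\dot V\le0$, and equality forces $x=x^*$ and
then $c=c^*$. So $V$ is a strict Lyapunov function, and
Proposition~\ref{prop:basic} completes the proof.
\end{proof}

\subsection{A conserved enzyme with many substrates}

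\begin{proposition}
Consider the open Michaelis--Menten network
\[
 0\rightleftarrows S_j,\qquad E+S_j\rightleftarrows C_j\longrightarrow E,
 \qquad j=1,\dots,k,
\]
with positive rate constants. For each positive enzyme total there is a unique
steady state, and it is globally asymptotically stable among nonnegative
solutions with that total.
\end{proposition}

\begin{proof}
This is case (M) of \eqref{eq:center}--\eqref{eq:leaf} with
$\beta_0=d_0=h_j=0$, restricted to $x+\sum_jc_j=E_T>0$. Each $y_j+c_j$ is
eventually bounded. Hence $\dot x\ge(\min_j\mu_j)(E_T-x)-Kx$ for some $K$, and
solutions eventually stay in a compact subset of the open orthant, as in
Proposition~\ref{prop:basic}.

At a steady state, $c_j=a_j\beta_jx/(d_j\mu_j+a_js_jx)$. So $x+\sum_jc_j$ is an
increasing function of $x$ with positive derivative. This gives existence and
uniqueness, and it excludes a zero eigenvalue on the invariant hyperplane. The
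rest of the proof of Lemma~\ref{lem:linear} applies on that hyperplane.
Lemma~\ref{lem:popov} and~\eqref{eq:sum} do not use $\beta_0,d_0>0$, so the
proof of Theorem~\ref{thm:star} gives convergence.
\end{proof}

\subsection{Targets that degrade their miRNA}\label{sec:orient}

Some transcripts trigger the destruction of the miRNA that binds
them~\cite{HanMendell}. To include this, let $G$ be any finite simple graph with
an orientation, and attach the reactions~\eqref{eq:edge} to each edge $i\to j$.
Thus an edge points away from the partner that can be recycled.

\begin{theorem}[Oriented graphs]
The steady state is globally asymptotically stable for all positive rate
constants if and only if each component of $G$ is a star whose edges all point
away from its center or all point toward it. Otherwise there is a nonempty open
set of positive rate constants with an unstable steady state and an
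exponentially stable limit cycle.
\end{theorem}

\begin{proof}
The two kinds of star are cases (M) and (T), so Section~\ref{sec:star} applies to
them. Consider any other component. If each of its vertices is a source or a
sink, it is bipartite and Theorem~\ref{thm:osc} applies. If not, it contains a
directed path $4\to2\to1$. By the proof of Theorem~\ref{thm:osc}, it suffices to
establish the analogue of Proposition~\ref{prop:path} for this path.

Keep the constants~\eqref{eq:rates} for the vertices $1,2,4$ and the edge $12$.
On $4\to2$ take $(a,b,\sigma,\kappa)=(\eta^{-3},0,0,\eta^{-1})$. Define
$x,Y,c,W$ as before, and put
\[
 c_{42}=1-\eta m,\qquad H=x+c-\eta m,\qquad n=m-\eta W .
\]
The equations for $Y$ and $c$ are those of~\eqref{eq:full}, and the others are
\[
 \dot H=m+\varepsilon D(1-x),\qquad \dot n=W-1,\qquad
 \eta^3\dot W=1-xW-\eta m+\eta^2(1-W).
\]
At $\eta=0$ we get $W=1/x$, with fast eigenvalues $-(1+\varepsilon Y)$ and $-x$.
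The reduced system is~\eqref{eq:red} with $g(x)=1/x-1$. It remains to verify the
hypothesis of Lemma~\ref{lem:avg}. Now $\rho$ ranges over $(0,\infty)$, and
$\mathcal E=n^2/2+H-1-\log H$.

As $\rho\to0$, we have $A/B\to1/10$ (Appendix~\ref{app}). As $\rho\to\infty$,
\[
 |A|\le\frac32\oint\frac{|\dot H|}{H}\,dt=3\log\frac{\max H}{\min H}=O(\mathcal E).
\]
On the other hand, $\oint(1/H-1)\,dt=0$ gives
\[
 B=\oint(H-1)\,dt=-\oint H\dot n\,dt=\oint n\,dH .
\]
This is the area enclosed by the orbit. The enclosed region is convex and
contains the points $(1,\pm\sqrt{2\mathcal E})$ and $(1+\mathcal E,0)$, so
$B\ge\mathcal E^{3/2}$. Hence $A/B\to0$. By the mean value theorem, $A/B$ has
negative derivative at some point where its value lies in $(0,1/10)$.
\end{proof}

In particular, a single miRNA can oscillate when it is shared by one ordinary
target and one target that degrades it. So Theorem~\ref{thm:star} needs the same
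alternative in~\eqref{eq:types} to hold at every leaf.

\section{Discussion}\label{sec:disc}

Uniqueness of the steady state holds on every graph, whereas its stability for
all rate constants holds only on disjoint unions of stars. Steady-state analyses
of one miRNA with its targets, or of one target with its miRNAs, thus describe
the long-time behavior of every solution. On larger graphs, stability has to be
checked for the rate constants at hand. Several questions remain.

The first concerns the size of the oscillatory region. The rate
constants~\eqref{eq:rates} are widely separated, and we make no claim that they
are physiological. It would be useful to have bounds on the recycling ratios
$\kappa_{ij}/\sigma_{ij}$ that guarantee convergence on a given graph.

The second concerns rates of convergence. Lemmas~\ref{lem:popov}
and~\ref{lem:volterra} are uniform in the number of leaves, but our argument
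gives no bound on the time needed to approach the steady state.

The third concerns more detailed mechanisms, such as miRNA loading or complexes
that decay in several steps. The dissipation inequalities use the fact that a
leaf has only two states. Any other leaf mechanism that satisfies the same
inequality contributes a term of the right sign to the sum over the leaves, so
such mechanisms can be examined one at a time.

\appendix
\section{Expansion of the averaged equation}\label{app}

Let $g(x)=1-x$, and write $\langle\cdot\rangle$ for the mean over $[0,2\pi]$.
Then $H=1+\rho\cos t$, $n=-\rho\sin t$, and $B=\pi\rho^2$. Since
$HY_\rho=3-2Y_\rho-\dot Y_\rho$, an integration by parts gives
\[
 A=2\pi\rho\,\bigl\langle(2\sin t-\cos t)\,Y_\rho\bigr\rangle .
\]
The periodic solution is analytic in $\rho$. Write
$Y_\rho=1+\sum_{k\ge1}\rho^kY_k$ and $Y_0=1$. Then
$\dot Y_k+3Y_k=-Y_{k-1}\cos t$, and successively
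\begin{gather*}
 Y_1=-\frac{3\cos t+\sin t}{10},\qquad
 Y_2=\frac1{20}+\frac{7\cos2t+9\sin2t}{260},\\
 Y_3=-\frac{9\cos t+6\sin t}{520}+(\text{third harmonics}).
\end{gather*}
The means $\langle(2\sin t-\cos t)Y_k\rangle$ for $k=0,1,2,3$ are $0$, $1/20$,
$0$, and $-3/1040$. This proves~\eqref{eq:ratio}.

For $g(x)=1/x-1$, the period is $2\pi+O(\rho)$, and to first order in $\rho$ the
functions $H$, $n$, and $Y_\rho$ are the same as above. Since
$\oint n/H\,dt=0$,
\[
 A=\oint\frac{n(Y_\rho-1)}{H}\,dt
 =-2\pi\rho^2\langle Y_1\sin t\rangle+O(\rho^3)=\frac{\pi\rho^2}{10}+O(\rho^3).
\]
Also $B=\pi\rho^2+O(\rho^3)$, so $A/B\to1/10$ as $\rho\to0$.

\end{document}
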